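\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\kk}{{\bf k}}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Spectra of composition operators]
{Spectra of composition operators whose symbols have no fixed point}
\author{Claude}
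\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be an analytic self-map of the unit disc which is hyperbolic, or parabolic of positive step, and let $\zeta$ be its Denjoy--Wolff point. We prove that, unless $\varphi$ is an automorphism, the composition operator $C_\varphi$ on the Hardy space $H^2(\DD)$ satisfies
$$
\sigma(C_\varphi)=\sigma_e(C_\varphi)=\{\lambda\in\CC:\ |\lambda|\leq \varphi'(\zeta)^{-1/2}\}.
$$
Neither univalence nor boundary regularity is assumed. This settles a problem left open by Cowen's work of 1983.

The result is the case $n=1$ of a theorem on the Drury--Arveson space in $n$ variables: for a hyperbolic Schur class symbol, the spectrum is a disc unless the symbol maps an analytic set of positive dimension bijectively onto itself. A division lemma in the proof uses the first letter decomposition behind Popescu's noncommutative Littlewood subordination principle.
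\end{abstract}

\maketitle

\section*{Contents}
{\it

\quad Introduction

\begin{enumerate}
\item[1.] Littlewood subordination and the first letter decomposition
\item[2.] Weighted resolvents and invariant subspaces
\item[3.] Localization at the zeros of $n$ multipliers
\item[4.] Rescaled iterates of Schur maps
\item[5.] Gaps in the spectrum and invariant analytic sets
\item[6.] Spectra of composition operators on the Drury--Arveson space
\item[7.] Spectra of composition operators on Hardy and Bergman spaces of the disc
\end{enumerate}

\quad References

}

\section*{Introduction}

Every analytic self-map $\varphi$ of the unit disc $\DD$ induces a bounded operator $C_\varphi f:=f\circ\varphi$ on $H^2(\DD)$, and one of the oldest problems about these operators is to find their spectra. Suppose that $\varphi$ has no fixed point in $\DD$. Its iterates $\varphi^{[k]}$ then converge to a point $\zeta\in\partial\DD$, at which $\varphi$ has an angular derivative $\alpha\in(0,1]$. The symbol is {\it hyperbolic} if $\alpha<1$ and {\it parabolic} if $\alpha=1$. A parabolic symbol has {\it zero step} if the hyperbolic distance from $\varphi^{[k]}(0)$ to $\varphi^{[k+1]}(0)$ tends to $0$, and {\it positive step} otherwise.

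For automorphisms, the spectrum is an annulus or a circle (Nordgren \cite{Nor}). Cowen \cite{Cow} proved that the spectral radius is always $\alpha^{-1/2}$. He also showed that, for hyperbolic symbols, the spectrum is invariant under rotations and contains the annulus $\alpha^{1/2}\leq|\lambda|\leq\alpha^{-1/2}$. It is known to be the whole disc $|\lambda|\leq\alpha^{-1/2}$ when $\varphi$ is not an automorphism and is either inner, or hyperbolic and analytic across $\partial\DD$ (Kamowitz \cite{Kam}, Cowen \cite{Cow}). Bourdon (\cite{Bo1}, \cite{Bo2}) found the spectrum and the essential spectrum for further classes of symbols, which touch the circle at finitely many points and are smooth there. The work of Cowen left open whether the spectrum is a disc for {\it every} hyperbolic symbol other than an automorphism, and likewise for parabolic symbols of positive step; see \cite[Chapter 7]{CoMac} for an account. To our knowledge, neither question has been answered in general. We prove that in both cases
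$$
\sigma(C_\varphi)=\sigma_e(C_\varphi)=\{\lambda\in\CC:\ |\lambda|\leq\alpha^{-1/2}\},
$$
where $\sigma_e$ denotes the essential spectrum.

We work in the unit ball $\BB_n$ of $\CC^n$. The Drury--Arveson space $H^2_n$ is the Hilbert space with reproducing kernel $(1-\langle z,w\rangle)^{-1}$, so that $H^2_1=H^2(\DD)$. A holomorphic map $\varphi:\BB_n\to\BB_m$ is a {\it Schur map} if its components form a row contraction as multipliers of $H^2_n$. For $n=m=1$ this is no restriction. Jury \cite{Ju2} computed the spectral radius of $C_\varphi$ for Schur self-maps of $\BB_n$. For linear fractional symbols without fixed points, the spectra on the Hardy space of the ball were found by Bayart \cite{Ba} and by Bayart and Charpentier \cite{BC}.

Our division lemma uses a decomposition from Popescu's proof of the noncommutative Littlewood subordination principle \cite{Po}. That proof splits an element of the full Fock space according to the first letter of each word,
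$$
f=f(0)+\sum_{i=1}^nS_i(S_i^*f),
$$
and uses the fact that composition turns the creation operators $S_1,\ldots,S_n$ into a row contraction. Commutative results follow by lifting multipliers to the Fock space. The problem above is not considered in \cite{Po}, but both halves of this argument have counterparts here. The row contraction property holds uniformly for all iterates, and so a gap in the spectrum produces a subspace which is invariant under all multipliers. The first letter decomposition then lets us find common zeros of the functions in that subspace.

In Section 1, we recall the subordination estimate and derive a division lemma from the first letter decomposition. In Section 2, we study operator functions which invert $\mu-C_\varphi$ on an annulus up to a multiplier. We attach to each of them an invariant subspace $\cM$, and a set of common zeros of $\cM$ on which $\varphi$ is bijective. That a spectral gap yields a submodule is a familiar idea for weighted translation operators (see \cite{CL}, \cite{Ki}). The main difficulty here is that an invariant subspace of $H^2_n$ may have no zeros at all.

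Sections 3 and 4 provide the two tools which overcome this difficulty: an operator form of the classical Cauchy--Weil interpolation formula, and a description of the limits of the iterates rescaled along an orbit. In Section 5, we combine them to show that the zero set is uncountable whenever $\varphi$ has no fixed point.

In Section 6, we show that a single point of the Fredholm domain is enough to start this argument, provided that $\varphi$ has a suitable Abel function. It follows that, for a hyperbolic Schur map, $\sigma(C_\varphi)$ is the closed disc of radius $\alpha^{-1/2}$ unless $\varphi$ maps an analytic subset of $\BB_n$ of positive dimension bijectively onto itself.

In Section 7, we return to $\DD$ and obtain the result stated above, as well as its analogue for weighted Bergman spaces. For parabolic symbols of zero step the spectrum need not be a disc (\cite{Cow}, \cite{Bo2}), and we do not determine it. We prove that it meets every circle $|\lambda|=r$ with $0\leq r\leq1$.

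\section{Littlewood subordination and the first letter decomposition}

This section fixes the notation, lists the known facts about $H^2_n$ that we use, and proves a division lemma.

We write $\kk_a(z):=(1-\langle z,a\rangle)^{-1}$ and $\kappa_a:=\kk_a/\|\kk_a\|$. The multiplier algebra of $H^2_n$ is denoted by $\Mult_n$, and $\|g\|_M:=\|M_g\|$. A subspace is {\it invariant} if it is invariant under every $M_g$, and {\it co-invariant} if it is invariant under every $M_g^*$. The joint eigenvectors of $M_{z_1}^*,\ldots,M_{z_n}^*$ are the multiples of the kernels $\kk_b$, $b\in\BB_n$. Hence every nonzero finite dimensional co-invariant subspace contains some $\kk_b$.

A holomorphic map $\varphi:\BB_n\to\BB_m$ is a Schur map exactly when the kernel $(1-\langle\varphi(z),\varphi(w)\rangle)/(1-\langle z,w\rangle)$ is positive semidefinite. This condition passes to pointwise limits. By the Schur product theorem, Schur maps are closed under composition, and
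\begin{equation}\label{mult}
\|g\circ\varphi\|_M\leq\|g\|_M,\qquad g\in\Mult_m.
\end{equation}
The involutive automorphism $\Phi_a$ of $\BB_n$ which exchanges $0$ and $a$ is a Schur map. The operator $W_af:=\kappa_a\,(f\circ\Phi_a)$ is a self-adjoint unitary with $W_aM_gW_a=M_{g\circ\Phi_a}$, and $W_a\kappa_b$ is a unimodular multiple of $\kappa_{\Phi_a(b)}$.

By the Beurling theorem for $H^2_n$ (\cite{MT}), the orthogonal projection onto a closed invariant subspace $\cM$ is a strongly convergent sum $\sum_iM_{\theta_i}M_{\theta_i}^*$ with $\theta_i\in\cM\cap\Mult_n$. Thus $\dist(\kappa_b,\cM^\perp)^2=\sum_i|\theta_i(b)|^2$. Taking $f=\sum_ic_i\theta_i$ with a suitable unit vector $(c_i)\in\ell^2$, we get
\begin{equation}\label{beurling}
\dist(\kappa_b,\cM^\perp)\leq\sup\{|f(b)|:\ f\in\cM\cap\Mult_n,\ \|f\|_M\leq1\}.
\end{equation}

The following form of the subordination principle is due to Jury \cite{Ju1}. Popescu \cite[Section 7]{Po} deduced it from its noncommutative counterpart.

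\begin{theorem}\label{littlewood}
If $\varphi$ is a Schur self-map of $\BB_n$, then $C_\varphi$ is bounded on $H^2_n$ and
$$
\|\kk_{\varphi(0)}\|\leq\|C_\varphi\|\leq\left(\frac{1+|\varphi(0)|}{1-|\varphi(0)|}\right)^{1/2}\leq2\|\kk_{\varphi(0)}\|.
$$
\end{theorem}

From now on $\varphi$ is a Schur self-map of $\BB_n$, $C:=C_\varphi$, and $r(C)$ is the spectral radius of $C$. We have $C^*\kk_a=\kk_{\varphi(a)}$ and
\begin{equation}\label{inter}
C^kM_g=M_{g\circ\varphi^{[k]}}C^k,\qquad g\in\Mult_n.
\end{equation}
Since $C^m=C_{\Phi_a}C_{\varphi^{[m]}\circ\Phi_a}$, Theorem \ref{littlewood} shows that the kernels along any orbit grow at the maximal rate:
\begin{equation}\label{growth}
r(C)^m\leq\|C^m\|\leq4\|\kk_a\|\,\|\kk_{\varphi^{[m]}(a)}\|.
\end{equation}

Let $F_n^\infty$ be the weakly closed unital algebra generated by the left creation operators $S_1,\ldots,S_n$ on the full Fock space. It is the commutant of the right creation operators. Evaluation at the points of $\BB_n$ is a contractive homomorphism $F_n^\infty\to\Mult_n$ sending $S_i$ to $z_i$, and each multiplier has a preimage of the same norm (\cite{AP}, \cite{DP}).

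The next lemma solves Gleason's problem (compare \cite{GRS}) with holomorphic dependence on the base point. Set $\varrho_0:=1/(4\sqrt n)$.

\begin{lemma}\label{division}
The following statements hold for $|w|\leq\varrho_0$.
\begin{enumerate}
\item[(i)] There are operators $D_i(w)$ on $H^2_n$, of norm at most $2$, such that
$$
h-h(w)=\sum_{i=1}^n(z_i-w_i)D_i(w)h,\qquad h\in H^2_n.
$$
\item[(ii)] For each $g\in\Mult_n$ there are multipliers $G_i(\cdot,w)$, of norm at most $4\|g\|_M$, such that $g-g(w)=\sum_{i=1}^n(z_i-w_i)G_i(\cdot,w)$.
\end{enumerate}
Both $D_i(w)$ and $G_i(\cdot,w)$ are holomorphic in $w$ near the ball $|w|\leq\varrho_0$.
\end{lemma}

\begin{proof}
We begin with (ii). For $x\in F_n^\infty$ put $L_ix:=S_i^*(x-x(0)I)$. The range of $x-x(0)I$ is orthogonal to the vacuum vector. Hence $L_ix$ commutes with the right creation operators, and
$$
x=x(0)I+\sum_{i=1}^nS_iL_ix,\qquad L_ix\in F_n^\infty,\quad\|L_ix\|\leq2\|x\|.
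$$
Lift $g$ to $\widetilde g\in F_n^\infty$ with $\|\widetilde g\|=\|g\|_M$. As $\|\sum_iw_iL_i\|\leq1/2$, the element $y:=(I-\sum_iw_iL_i)^{-1}\widetilde g$ is holomorphic in $w$, has norm at most $2\|g\|_M$, and satisfies
$$
\widetilde g=y-\sum_{i=1}^nw_iL_iy=y(0)I+\sum_{i=1}^n(S_i-w_iI)L_iy.
$$
Let $G_i(\cdot,w)$ be the image of $L_iy$ in $\Mult_n$. Evaluation at $w$ gives $y(0)=g(w)$, and (ii) follows.

Since $I-\sum_iM_{z_i}M_{z_i}^*$ is the projection onto the constants, the same computation proves (i) with $D_i(w):=M_{z_i}^*(I-\sum_jw_jM_{z_j}^*)^{-1}$.
\end{proof}

\section{Weighted resolvents and invariant subspaces}

In this section, we show how a gap in the spectrum gives rise to an invariant subspace. For later use we allow a weak notion of gap.

Let $U\in\Mult_n$ be a nonzero function with $U\circ\varphi=U$. Then $M_U$ is injective and commutes with $C$. A {\it weighted resolvent of $C$ with weight $U$} is a holomorphic operator-valued function $R$, defined near an annulus $r_-\leq|\mu|\leq r_+$ with $0<r_-<r_+<r(C)$, such that
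\begin{equation}\label{wres}
(\mu-C)R(\mu)=R(\mu)(\mu-C)=M_U.
\end{equation}
If a circle $|\mu|=r$ with $0<r<r(C)$ misses $\sigma(C)$, the usual resolvent is an example, with $U=1$.

\begin{theorem}\label{split}
Assume that $C$ has a weighted resolvent with weight $U$, and set $q:=r_-/r_+$. There are a constant $K$ and operators $P,Q,B_1,B_2,\ldots$, commuting with $C$ and $M_U$, with the following properties.
\begin{enumerate}
\item[(i)] $P+Q=M_U$, $C^kB_k=Q$, $\|C^kP\|\leq Kr_-^k$, and $\|B_k\|\leq Kr_+^{-k}$.
\item[(ii)] The subspace $\cM:=\ker Q$ is invariant. Its orthogonal complement $\cN$ is invariant under $C^*$ and contains the ranges of $Q^*$ and $B_1^*$. Moreover, $P^*=0$ on $\cN$.
\item[(iii)] For every $a\in\BB_n$, we have $\|P^*\kappa_{\varphi^{[m]}(a)}\|\to0$ as $m\to\infty$.
\item[(iv)] If $g=h\circ\varphi^{[k]}$ with $h\in\Mult_n$, and if $M_g^*x=0$, then
$$
\|M_g^*Q^*M_{U^2}^*x\|\leq K^2q^k\|h\|_M\|P^*x\|.
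$$
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{wres}, $R(\mu)$ commutes with $C$, and therefore with $M_U$. So do the coefficients of the Laurent series $R(\mu)=\sum_{j\in\ZZ}R_j\mu^j$. Comparing coefficients in \eqref{wres}, we find $R_{-1}-CR_0=M_U$ and $R_{j-1}=CR_j$ for $j\neq0$. Define
$$
P:=R_{-1},\qquad Q:=-CR_0,\qquad B_k:=-R_{k-1}.
$$
Then $C^kP=R_{-1-k}$, $C^{k-1}B_k=B_1$ and $CB_1=Q$. The Cauchy estimates give (i).

To prove (ii), we claim that
\begin{equation}\label{stable}
\cM=\{f\in H^2_n:\ \sup_k\,r_-^{-k}\|C^k(Uf)\|<\infty\}\subseteq\ker B_1.
\end{equation}
If $Qf=0$, then $Uf=Pf$, and the supremum is finite. Conversely, if the supremum is finite, then $M_UB_1f=B_kC^{k-1}(Uf)\to0$. Hence $B_1f=0$ and $Qf=0$, which proves the claim.

Relations \eqref{mult} and \eqref{inter} give $\|C^k(Ugf)\|\leq\|g\|_M\|C^k(Uf)\|$, so $\cM$ is invariant. By \eqref{stable}, it contains the range of $P$. It is invariant under $C$ because $Q$ commutes with $C$. Taking adjoints, we obtain (ii).

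Since $P^*\kk_{\varphi^{[m]}(a)}=(C^mP)^*\kk_a$, relation \eqref{growth} shows that the norm in (iii) is at most $4K\|\kk_a\|^2(r_-/r(C))^m$.

Finally, (ii) implies $QM_gP=0$ for every multiplier $g$. In particular $QP=0$, so that $M_UP=P^2$. We have
$$
M_U(M_gQ-QM_g)=(P+Q)M_gQ-QM_g(P+Q)=PM_gQ,
$$
and hence $M_{U^2}(M_gQ-QM_g)=P(PM_gQ)$. If $M_g^*x=0$, the adjoint of this identity gives
$$
M_g^*Q^*M_{U^2}^*x=-(PM_gQ)^*P^*x.
$$
For $g=h\circ\varphi^{[k]}$, relation \eqref{inter} yields $PM_gQ=PM_gC^kB_k=PC^kM_hB_k$. This operator has norm at most $K^2q^k\|h\|_M$, and (iv) follows.
\end{proof}

Let $V$ be the set of common zeros of the functions in $\cM$. It is an analytic subset of $\BB_n$, and $b\in V$ exactly when $\kk_b\in\cN$. We put
$$
V_U:=\{b\in V:\ U(b)\neq0\}.
$$

\begin{proposition}\label{bijection}
The map $\varphi$ sends $V_U$ bijectively onto itself.
\end{proposition}

\begin{proof}
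We have $\varphi(V_U)\subseteq V_U$, because $C^*\cN\subseteq\cN$ and $U\circ\varphi=U$. By Theorem \ref{split},
\begin{equation}\label{inverse}
B_1^*C^*x=C^*B_1^*x=M_U^*x,\qquad x\in\cN.
\end{equation}
Thus $B_1^*\kk_{\varphi(b)}=\overline{U(b)}\kk_b$ for $b\in V_U$, and $\varphi$ is injective on $V_U$.

To prove surjectivity, fix $a=(a_1,\ldots,a_n)\in V_U$ and consider the co-invariant subspace
$$
\cE:=\{x\in\cN:\ M_U^*x=\overline{U(a)}x\ \text{ and }\ M_{\varphi_i}^*x=\overline a_ix,\ i=1,\ldots,n\},
$$
where $\varphi_1,\ldots,\varphi_n$ are the components of $\varphi$. Since $C^*M_{\varphi_i}^*=M_{z_i}^*C^*$, the operator $C^*$ maps $\cE$ into $\CC\kk_a$. It is injective on $\cE$ by \eqref{inverse}, so $\dim\cE\leq1$.

The vector $x:=B_1^*\kk_a\in\cN$ satisfies $C^*x=\overline{U(a)}\kk_a\neq0$ and $M_U^*x=\overline{U(a)}x$. For $y:=(M_{\varphi_i}^*-\overline a_i)x\in\cN$ we get $C^*y=0$, and then \eqref{inverse} gives $\overline{U(a)}y=M_U^*y=0$. Hence $x$ is a nonzero element of $\cE$. It follows that $\cE$ contains a kernel $\kk_b$. Then $b\in V_U$ and $\varphi(b)=a$.
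\end{proof}

\section{Localization at the zeros of $n$ multipliers}

In this section, we use Lemma \ref{division} to separate the common zeros of $n$ multipliers in a small ball from everything outside that ball. The bounds must not depend on the behaviour of the multipliers near $\partial\BB_n$.

\begin{theorem}\label{local}
Let $0<\varrho\leq\varrho_0$ and $\delta>0$. There is a constant $\Gamma=\Gamma(n,\varrho,\delta)$ with the following property. Let $g=(g_1,\ldots,g_n)$ satisfy $\|g_l\|_M\leq2$ for all $l$, and $|g(w)|\geq\delta$ for $|w|=\varrho$. Then there are $e\in\Mult_n$ and operators $\Pi,J_1,\ldots,J_n$ on $H^2_n$, all of norm at most $\Gamma$, such that:
\begin{enumerate}
\item[(i)] $M_e=\Pi+\sum_{l=1}^nM_{g_l}J_l$;
\item[(ii)] $\Pi^*$ is an idempotent, and its range $\cF$ is a co-invariant subspace of dimension at most $\Gamma$ on which each $M_{g_l}^*$ vanishes;
\item[(iii)] $\kk_b\in\cF$ if and only if $|b|<\varrho$ and $g(b)=0$.
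\end{enumerate}
\end{theorem}

\begin{proof}
For $c\in\CC^n$ with $|c|<\delta/2$, the set $Z_c:=\{w:\ |w|<\varrho,\ g(w)=c\}$ is a compact analytic set, hence finite. For a function $F$ holomorphic near $|w|\leq\varrho$, with values in a Banach space, let
$$
\Res_cF:=\gamma_n\int_{|w|=\varrho}F\,\frac{\sum_l(-1)^{l-1}\overline{(g_l-c_l)}\,\bigwedge_{j\neq l}d\overline g_j\wedge dw_1\wedge\cdots\wedge dw_n}{|g-c|^{2n}},
$$
where $\gamma_n$ is the Bochner--Martinelli constant. The integrand is continuous in $c$. By the Cauchy estimates for $g$, we have $\|\Res_cF\|\leq\Gamma_0\sup_{|w|=\varrho}\|F(w)\|$ with $\Gamma_0=\Gamma_0(n,\varrho,\delta)$. When $c$ is a regular value of $g$, the residue theorem (\cite[Chapter 5, Section 1]{GH}) says that
\begin{equation}\label{residue}
\Res_cF=\sum_{a\in Z_c}\frac{F(a)}{\det g'(a)}.
\end{equation}
The choice $F=\det g'$ bounds the cardinality of $Z_c$, for such $c$, in terms of $n,\varrho,\delta$.

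Lemma \ref{division} provides an $n\times n$ matrix $G(z,w)$ such that $g(z)-g(w)=(z-w)G(z,w)$, the vectors being rows. Let $\Delta(z,w):=\det G(z,w)$. Then $\Delta(w,w)=\det g'(w)$, and
\begin{equation}\label{cramer}
(z-w)\Delta(z,w)=(g(z)-g(w))\adj G(z,w).
\end{equation}
Put $Y_l(w)h:=\sum_i(\adj G(\cdot,w))_{li}D_i(w)h$. For $h\in H^2_n$, relation \eqref{cramer} gives
\begin{equation}\label{bezout}
(h-h(w))\Delta(\cdot,w)=\sum_{l=1}^n(g_l-g_l(w))Y_l(w)h.
\end{equation}
Taking residues in the variable $w$, define
$$
e_c:=\Res_c\Delta(\cdot,w),\qquad\Pi_ch:=\Res_c\big(h(w)\Delta(\cdot,w)\big),\qquad J_{l,c}:=\Res_cY_l(w).
$$
These are norm continuous in $c$, and their norms are bounded in terms of $n,\varrho,\delta$.

Let $c$ be a regular value. By \eqref{residue}, $\Pi_ch$ depends only on the restriction of $h$ to $Z_c$. By \eqref{cramer}, $\Delta(b,a)=0$ for distinct $a,b\in Z_c$, so $\Pi_ch=h$ on $Z_c$. These facts and \eqref{bezout} show that, for every $u\in\Mult_n$,
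$$
M_{e_c}=\Pi_c+\sum_lM_{g_l-c_l}J_{l,c},\qquad\Pi_cM_{g_l-c_l}=0,\qquad\Pi_cM_u\Pi_c=\Pi_cM_u.
$$
By Sard's theorem we may let $c\to0$ through regular values. A bound on the rank survives norm limits, so (i) and (ii) hold with $e:=e_0$, $\Pi:=\Pi_0$, $J_l:=J_{l,0}$.

If $b\in Z_0$, then $b$ is an isolated zero of $g$, so $g$ is open near $b$ and there are points $b_c\in Z_c$ with $b_c\to b$. Hence $(\Pi h)(b)=h(b)$ for all $h$, that is, $\kk_b\in\cF$. Conversely, let $\kk_b\in\cF$. Then $g(b)=0$ by (ii), and $|h(b)|=|(\Pi h)(b)|$ is at most a constant times $\sup_{|w|=\varrho}|h(w)|$. Applying this to the powers of $\langle z,b\rangle$, we get $|b|\leq\varrho$. Since $g$ has no zeros on the sphere, $|b|<\varrho$.
\end{proof}

\section{Rescaled iterates of Schur maps}

Renormalizing the iterates along an orbit is a classical device in one variable (see \cite{Pom}). In this section, we use it to find limit maps for which each direction is either preserved exactly or contracted at a geometric rate.

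Fix $a\in\BB_n$ and write $a^m:=\varphi^{[m]}(a)$. The Schur maps
$$
\Psi_{m,k}:=\Phi_{a^{m+k}}\circ\varphi^{[k]}\circ\Phi_{a^m}
$$
fix the origin and satisfy $\Psi_{m,k+l}=\Psi_{m+k,l}\circ\Psi_{m,k}$.

We need a standard form of the Schwarz lemma. If $\Psi:\BB_n\to\BB_n$ is holomorphic, $\Psi(0)=0$, and $|\Psi'(0)z|\leq t|z|$ for a given $z\in\BB_n$ and some $t\in[0,1]$, then
\begin{equation}\label{schwarz}
|\Psi(z)|\leq|z|\,\frac{|z|+t}{1+t|z|}.
\end{equation}
To see this, apply the Schwarz--Pick lemma to $s\mapsto s^{-1}\langle\Psi(sz/|z|),y\rangle$ for each unit vector $y$.

\begin{theorem}\label{rescale}
Assume that $\varphi$ has no fixed point in $\BB_n$. There are integers $m_j\to\infty$, a nonzero subspace $E\subseteq\CC^n$, and $\vartheta\in(0,1)$, such that $\Psi_k:=\lim_j\Psi_{m_j,k}$ exists locally uniformly for every $k$, and the following statements hold with $T_k:=\Psi_k'(0)$.
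\begin{enumerate}
\item[(i)] If $v\in E$, then $|T_kv|=|v|$ and $\langle\Psi_k(z),T_kv\rangle=\langle z,v\rangle$ for all $z$ and $k$.
\item[(ii)] For infinitely many $k$, we have $|\Psi_k(z)|<\vartheta^k$ for all $z\in E^\perp$ with $|z|\leq1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The matrices $T_{m,k}:=\Psi_{m,k}'(0)$ are contractions. The product $\|\wedge^pT_{m,k}\|$ of their $p$ largest singular values is nonincreasing in $k$. Let
$$
\beta_p(k):=\limsup_{m\to\infty}\|\wedge^pT_{m,k}\|,\qquad\beta_0(k):=1,\quad\beta_{n+1}(k):=0,
$$
and let $d$ be the largest $p$ such that $\beta_p(k)=1$ for all $k$. Choose $N$ and $t$ with $\beta_{d+1}(N)<t<1$.

Suppose that $d=0$. The numbers $s_m:=|\Phi_{a^m}(a^{m+1})|$ are nonincreasing, and $\Psi_{m,N}$ maps $\Phi_{a^m}(a^{m+1})$ to $\Phi_{a^{m+N}}(a^{m+N+1})$. By \eqref{schwarz}, $s_{m+N}\leq s_m(s_0+t)/(1+ts_0)$ for large $m$. Thus $\sum s_m<\infty$, and the orbit is a Cauchy sequence in the complete invariant metric of $\BB_n$. Its limit is a fixed point of $\varphi$. This contradiction shows that $d\geq1$.

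Choose $m_j\to\infty$ with $\|\wedge^dT_{m_j,j}\|\to1$. After passing to a subsequence, $\Psi_{m_j,k}\to\Psi_k$ and $\Psi_{m_j+k,N}\to\chi_k$ for every $k$. The limits are Schur maps, and
$$
\|\wedge^dT_k\|=1,\qquad\Psi_{k+N}=\chi_k\circ\Psi_k,\qquad\|\wedge^{d+1}\chi_k'(0)\|\leq t.
$$
The subspaces $\ker(I-T_k^*T_k)$ decrease with $k$ and have dimension at least $d$. Since $\Psi_N=\chi_0$, their dimension is exactly $d$ for $k\geq N$. Let $E$ be their intersection.

For a unit vector $v\in E$, the function $\langle\Psi_k(z),T_kv\rangle$ is a contractive multiplier, so its norm in $H^2_n$ is at most $1$. Its linear part $\langle z,T_k^*T_kv\rangle=\langle z,v\rangle$ already has norm $1$. Its other homogeneous parts therefore vanish, which proves (i).

By (i), $\Psi_k$ maps $E^\perp\cap\BB_n$ into $(T_kE)^\perp$. The contraction $\chi_k'(0)$ is isometric on the $d$-dimensional space $T_kE$, so its norm on $(T_kE)^\perp$ is at most $t$. For $z\in E^\perp$ with $|z|\leq1/2$, relation \eqref{schwarz} gives
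$$
|\Psi_{k+N}(z)|\leq\frac{1+2t}{2+t}\,|\Psi_k(z)|.
$$
Thus (ii) holds for all multiples $k$ of $N$, with $\vartheta^N:=(1+2t)/(2+t)$.
\end{proof}

\section{Gaps in the spectrum and invariant analytic sets}

In this section, we prove that the set $V_U$ of Section 2 is large. We assume that $\varphi$ has no fixed point in $\BB_n$ and that $C$ has a weighted resolvent with weight $U$. We keep the notation of Theorem \ref{split}.

Fix $a\in\BB_n$ with $U(a)\neq0$, and apply Theorem \ref{rescale} to its orbit. Let $v_1,\ldots,v_d$ be an orthonormal basis of $E$, and put
$$
\Theta_j:=\Phi_{a^{m_j}},\qquad U_j:=U\circ\Theta_j.
$$
The functions $U_j$ are uniformly bounded and $U_j(0)=U(a)$. Hence there is $\varrho_1\in(0,\varrho_0]$ such that
\begin{equation}\label{Ubelow}
|U_j(z)|\geq|U(a)|/2\qquad\text{for }|z|\leq\varrho_1\text{ and all }j.
\end{equation}
Let $\cI:=\{f\in\cM\cap\Mult_n:\ \|f\|_M\leq1\}$. If $f\in\cI$, then $fH^2_n\subseteq\cM$, so $M_f^*=0$ on $\cN$.

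The next lemma says that $\cM$ provides equations in all the contracted directions. It has no content when $d=n$.

\begin{lemma}\label{equations}
After passing to a subsequence of $(m_j)$, there are $f_{j,l}\in\cI$, $d<l\leq n$, such that the limits $f_l:=\lim_jf_{j,l}\circ\Theta_j$ exist locally uniformly, and the origin is an isolated zero of the map
$$
g(z):=\big(\langle z,v_1\rangle,\ldots,\langle z,v_d\rangle,f_{d+1}(z),\ldots,f_n(z)\big).
$$
\end{lemma}

\begin{proof}
The holomorphic functions on $\BB_n$ bounded by $1$ form a compact metrizable space under locally uniform convergence. We may therefore assume that its closed subsets $\{f\circ\Theta_j:\ f\in\cI\}$ converge in the Hausdorff metric to a set $\cI_\infty$, which is absolutely convex. Let $Z$ be the set of common zeros of $\cI_\infty$.

For $f\in\cI$ we have $M_f^*M_U^*=M_f^*P^*$, and so $|f(a^m)U(a)|\leq\|P^*\kappa_{a^m}\|$. By Theorem \ref{split}(iii), $0\in Z$. If $z\in Z$, then \eqref{beurling} gives $\dist(\kappa_{\Theta_j(z)},\cN)\to0$, whence
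\begin{equation}\label{Psmall}
\lim_{j\to\infty}\|P^*\kappa_{\Theta_j(z)}\|=0,\qquad z\in Z.
\end{equation}

We claim that $Z\cap E^\perp\cap\{|z|\leq\varrho_1\}$ is finite. Choose an integer $L\geq1$ with $\|C\|\vartheta^L<r_+$, and let $p$ exceed the dimension of the space of polynomials of degree less than $L$. Suppose that the set contains distinct points $z^1,\ldots,z^p$. For a unit vector $c\in\CC^p$, put
$$
x:=\sum_{i=1}^pc_i\kappa_{\Theta_j(z^i)}.
$$
Up to unimodular factors, the vectors $\kappa_{\Theta_j(z^i)}$ are the images under one unitary of the linearly independent vectors $\kappa_{z^i}$. By \eqref{Ubelow}, there is $\varepsilon>0$, independent of $j$ and $c$, such that $\|M_U^*x\|\geq\varepsilon$. Theorem \ref{split}(i) then gives
\begin{equation}\label{lower}
\varepsilon\leq\|P^*x\|+Kr_+^{-k}\|C^{*k}x\|.
\end{equation}

Fix $k$ as in Theorem \ref{rescale}(ii). For large $j$, the points $w^i:=\Psi_{m_j,k}(z^i)$ satisfy $|w^i|\leq\vartheta^k$. We have
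$$
W_{a^{m_j+k}}C^{*k}x=\sum_{i=1}^pc_it_i\kappa_{w^i},\qquad|t_i|\leq\|C\|^k,
$$
where the numbers $t_i$ do not depend on $c$. By the choice of $p$, we can select $c$ so that this function has no terms of degree less than $L$. The part of $\kappa_w$ of degree at least $L$ has norm $|w|^L$. Hence $\|C^{*k}x\|\leq\sqrt p\,(\|C\|\vartheta^L)^k$. Letting $j\to\infty$ in \eqref{lower} and using \eqref{Psmall}, we obtain
$$
\varepsilon\leq K\sqrt p\,(\|C\|\vartheta^L/r_+)^k.
$$
This fails for large $k$, and the claim follows.

We now choose the functions $f_l$ one at a time. Let $X\subseteq E^\perp$ be a germ at $0$ of an analytic set of positive dimension. By the claim, none of its finitely many irreducible components lies in $Z$. A complex vector space is not a finite union of proper subspaces, so some $f$ in the linear span of $\cI_\infty$ vanishes identically on none of these components. After rescaling, $f\in\cI_\infty$. The germ $X\cap\{f=0\}$ contains $0$ and has dimension $\dim X-1$. Starting from $E^\perp$ and repeating this step $n-d$ times, we obtain $f_{d+1},\ldots,f_n\in\cI_\infty$. Each is a limit of the required form.
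\end{proof}

We can now prove the central result of the paper.

\begin{theorem}\label{main}
Let $\varphi$ be a Schur self-map of $\BB_n$ without fixed points. If $C_\varphi$ has a weighted resolvent with weight $U$, then there is an analytic set $V\subseteq\BB_n$ such that $V_U=\{b\in V:\ U(b)\neq0\}$ is uncountable and is mapped by $\varphi$ bijectively onto itself.
\end{theorem}

\begin{proof}
In view of Proposition \ref{bijection}, it suffices to assume that $V_U$ is at most countable and to reach a contradiction.

Let $g$ be given by Lemma \ref{equations}. Choose $\varrho\in(0,\varrho_1]$ so that $0$ is the only zero of $g$ in $|z|\leq\varrho$, and let $2\delta:=\min_{|z|=\varrho}|g(z)|$. Let $\Gamma=\Gamma(n,\varrho,\delta)$ be the constant of Theorem \ref{local}. With $\omega:=\overline{U(a)}^{\,3}$, fix $k$ so large that
\begin{equation}\label{choice}
2n\Gamma K^2\|P\|\,q^k\leq|\omega|/2.
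\end{equation}
Since $d\geq1$, we may consider $h_j:=\langle\Psi_{m_j,k},T_kv_1\rangle$. Choose $\xi_j\in\DD$ with $\xi_j\to0$ and
\begin{equation}\label{avoid}
\xi_j\notin h_j(\Theta_j(V_U)).
\end{equation}
Define $g^j=(g^j_1,\ldots,g^j_n)$ by
$$
g^j_l:=\begin{cases}
h_j-\xi_j&\text{ if }l=1,\\
\langle\Psi_{m_j,k},T_kv_l\rangle&\text{ if }1<l\leq d,\\
f_{j,l}\circ\Theta_j&\text{ if }d<l\leq n.
\end{cases}
$$
These multipliers have norm at most $2$, and $g^j\to g$ locally uniformly by Theorem \ref{rescale}(i). For large $j$, Theorem \ref{local} applies to $g^j$ and gives $e_j,\Pi_j,J_{j,l}$ and $\cF_j$. By Rouch\'e's theorem in $\CC^n$, there are points $b_j\to0$ with $g^j(b_j)=0$. Thus $\kk_{b_j}\in\cF_j$.

Let $P_j,Q_j$ be the conjugates of $P,Q$ by the unitary $W_{a^{m_j}}$, and let $\cN_j:=W_{a^{m_j}}\cN$. Then $P_j+Q_j=M_{U_j}$, and $\cN_j$ is a co-invariant subspace which contains $\ran Q_j^*$ and on which $P_j^*$ vanishes. Consider the operators
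$$
\Lambda_j:\cF_j\to\cF_j,\qquad\Lambda_jx:=\Pi_j^*Q_j^*M_{U_j^2}^*x.
$$
Their norms and the dimensions of their domains are bounded independently of $j$.

Let $x\in\cF_j$ and $y:=Q_j^*M_{U_j^2}^*x\in\cN_j$. For $l>d$ we have $M_{g^j_l}^*y=0$. For $l\leq d$, the function $g^j_l\circ\Theta_j$ has the form $h\circ\varphi^{[k]}$ with $\|h\|_M\leq2$, and $M_{g^j_l}^*x=0$. Hence Theorem \ref{split}(iv) gives
$$
\|M_{g^j_l}^*y\|\leq2K^2q^k\|P_j^*x\|.
$$
By Theorem \ref{local}(i),
$$
\Lambda_jx=M_{e_j}^*y-\sum_{l\leq d}J_{j,l}^*M_{g^j_l}^*y.
$$
The first term lies in $\cN_j$. Applying $P_j^*$ and using \eqref{choice}, we conclude that
\begin{equation}\label{contract}
\|P_j^*\Lambda_jx\|\leq\frac{|\omega|}2\,\|P_j^*x\|,\qquad x\in\cF_j.
\end{equation}

On the other hand, $\|P_j^*1\|\to0$ by Theorem \ref{split}(iii), $\kk_{b_j}\to1$ in norm, and $U_j(b_j)\to U(a)$. Since
$$
\Lambda_j\kk_{b_j}=\overline{U_j(b_j)}^{\,3}\kk_{b_j}-\overline{U_j(b_j)}^{\,2}\,\Pi_j^*P_j^*\kk_{b_j},
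$$
the least singular value of $\Lambda_j-\omega$ tends to $0$. The bounds on norm and dimension imply $\det(\Lambda_j-\omega)\to0$. So we can fix a large $j$ for which $\Lambda_j$ has an eigenvalue of modulus greater than $|\omega|/2$. By \eqref{contract}, a corresponding eigenvector $x$ satisfies $P_j^*x=0$. Therefore
$$
M_{U_j}^*x=Q_j^*x\in\cF_j\cap\cN_j.
$$
This vector is not zero. Otherwise the co-invariant subspace $\cF_j\cap\ker M_{U_j}^*$ would contain a kernel, contrary to Theorem \ref{local}(iii) and \eqref{Ubelow}.

Thus $\cF_j\cap\cN_j$ is a nonzero finite dimensional co-invariant subspace, and it contains some $\kk_b$. By Theorem \ref{local}(iii), $|b|<\varrho$ and $h_j(b)=\xi_j$. Since $\kk_b\in\cN_j$ and $U_j(b)\neq0$, we have $\Theta_j(b)\in V_U$. As $\Theta_j$ is an involution, this contradicts \eqref{avoid}.
\end{proof}

Taking $U=1$ and recalling that the spectrum is compact, we obtain the following consequence.

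\begin{corollary}\label{circles}
Let $\varphi$ be a Schur self-map of $\BB_n$ without fixed points, and assume that no analytic subset of $\BB_n$ of positive dimension is mapped by $\varphi$ bijectively onto itself. Then
$$
\{|\lambda|:\ \lambda\in\sigma(C_\varphi)\}=[0,r(C_\varphi)].
$$
\end{corollary}

\section{Spectra of composition operators on the Drury--Arveson space}

In this section, we construct a weighted resolvent from one Fredholm point and deduce our results on the spectrum.

Let $\varphi$ be a Schur self-map of $\BB_n$ without fixed points. By MacCluer's theorem \cite{Mac}, it has a Denjoy--Wolff point $\zeta\in\partial\BB_n$, the dilatation coefficient
$$
\alpha:=\liminf_{z\to\zeta}\frac{1-|\varphi(z)|}{1-|z|}
$$
lies in $(0,1]$, and Julia's inequality holds:
\begin{equation}\label{julia}
\frac{|1-\langle\varphi(z),\zeta\rangle|^2}{1-|\varphi(z)|^2}\leq\alpha\,\frac{|1-\langle z,\zeta\rangle|^2}{1-|z|^2}.
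\end{equation}
As in the disc, $\varphi$ is hyperbolic if $\alpha<1$. We use the formula
\begin{equation}\label{radius}
r(C_\varphi)=\alpha^{-1/2},
\end{equation}
due to Cowen \cite{Cow} for $n=1$ and to Jury \cite{Ju2} in general.

A holomorphic function $h$ on $\BB_n$ will be called an {\it admissible Abel function} for $\varphi$ if either $h\circ\varphi=h+1$ or $h\circ\varphi=h-1$, and if the functions $e^{i\theta h}$, $0\leq\theta\leq2\pi$, form a bounded subset of $\Mult_n$. The next lemma is a form of Valiron's theorem for Schur maps, which is due to Jury \cite{Ju2}. We derive the version we need from \eqref{radius}.

\begin{lemma}\label{valiron}
Every hyperbolic Schur self-map of $\BB_n$ has an admissible Abel function.
\end{lemma}

\begin{proof}
Consider the holomorphic functions $F$ on $\BB_n$ with $\Re F>0$ for which the kernel $(F(z)+\overline{F(w)})/(1-\langle z,w\rangle)$ is positive semidefinite. Equivalently, $(F-1)/(F+1)$ is a Schur map into $\DD$. They form a convex cone, which is stable under composition with $\varphi$ and under addition of imaginary constants. Its elements with $F(0)=1$ form a compact set. The cone contains $H(z):=(1+\langle z,\zeta\rangle)/(1-\langle z,\zeta\rangle)$.

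Write $H(\varphi^{[k]}(0))=x_k+iy_k$. By \eqref{julia} and Theorem \ref{littlewood}, $\alpha^{-k}\leq x_k\leq4\|C^k\|^2$. Hence, by \eqref{radius}, the sum $s(t):=\sum_{k\geq0}x_kt^k$ is finite for $0<t<\alpha$ and tends to $\infty$ as $t\uparrow\alpha$. Put
$$
F_t:=\frac1{s(t)}\sum_{k\geq0}t^k(H\circ\varphi^{[k]}-iy_k).
$$
The series converges locally uniformly, as $|H(\varphi^{[k]}(z))-iy_k|\leq2x_k/(1-|z|)$. The function $F_t$ belongs to the cone, $F_t(0)=1$, and
$$
t\,\Re F_t\circ\varphi=\Re F_t-\Re H/s(t).
$$
Any limit point $F$ as $t\uparrow\alpha$ satisfies $\Re F\circ\varphi=\alpha^{-1}\Re F$. After adding an imaginary constant, $F\circ\varphi=\alpha^{-1}F$. Take $h:=\log F/\log(1/\alpha)$. The functions $\exp(i\theta\log w/\log(1/\alpha))$, $0\leq\theta\leq2\pi$, are uniformly bounded on $\Re w>0$. Since $\Mult_1=H^\infty(\DD)$, relation \eqref{mult} shows that $h$ is admissible.
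\end{proof}

For hyperbolic symbols, the multipliers $e^{i\theta h}$ are invertible, and Cowen \cite{Cow} used this to prove that $C_\varphi$ is similar to its rotations. In the parabolic case they need not be invertible. The weight $U$ compensates for this, and also absorbs a finite dimensional cokernel.

\begin{proposition}\label{rotate}
Assume that $\varphi$ has an admissible Abel function and that $\lambda-C$ is a Fredholm operator for some $\lambda$ with $0<|\lambda|<r(C)$. Then $C$ has a weighted resolvent. If $\lambda-C$ is invertible, the weight can be chosen without zeros.
\end{proposition}

\begin{proof}
Let $h$ be the Abel function and $U_0:=e^{2\pi ih}$. This multiplier is nonconstant, has no zeros, and satisfies $U_0\circ\varphi=U_0$. For each unimodular $\eta$ there is $\theta\in[0,2\pi]$ such that $u:=e^{i\theta h}$ and $v:=e^{i(2\pi-\theta)h}$ satisfy
$$
uv=U_0,\qquad CM_u=\eta M_uC,\qquad M_vC=\eta CM_v.
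$$
Let us say that $X$ is a {\it $U$-inverse at $\mu$} if $(\mu-C)X=X(\mu-C)=M_U$. In that case the relations above show that
\begin{equation}\label{rot}
\overline\eta\,M_uXM_v\ \text{ is a $U_0U$-inverse at }\eta\mu.
\end{equation}
Its norm is at most a fixed constant times $\|X\|$.

The kernel of $\lambda-C$ is finite dimensional and invariant under $M_{U_0}$, which has no eigenvectors. So $\lambda-C$ is injective with closed range, and $\mu-C$ has a bounded holomorphic left inverse $L(\mu)$ on a small disc $D$ centered at $\lambda$.

Let $p$ be the characteristic polynomial of the operator induced by $M_{U_0}$ on the cokernel of $\lambda-C$, with $p=1$ if the cokernel is zero. Then $U_1:=p(U_0)$ is not identically zero, and $\ran M_{U_1}\subseteq\ran(\lambda-C)$. Hence $L(\lambda)M_{U_1}$ is a $U_1$-inverse at $\lambda$. By \eqref{rot}, $\ran M_{U_0U_1}\subseteq\ran(\mu-C)$ whenever $|\mu|=|\lambda|$. Therefore
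$$
(\mu-C)L(\mu)M_{U_0U_1}=M_{U_0U_1}
$$
on an arc in $D$, and by analyticity on all of $D$. Thus $L(\mu)M_{U_0U_1}$ is a $U_0U_1$-inverse at every $\mu\in D$.

Put $U_2:=U_0^2U_1$. Using \eqref{rot} once more, we find a bounded family of $U_2$-inverses $X(\mu)$ on an open annulus around the circle $|\mu|=|\lambda|$. They commute with $M_{U_2}$ and satisfy
$$
M_{U_2}(X(\mu)-X(\nu))=(\nu-\mu)X(\mu)X(\nu).
$$
Consequently $M_{U_2}X(\mu)$ is continuous in $\mu$. For $R(\mu):=M_{U_2}^2X(\mu)$, the difference quotient
$$
\frac{R(\mu)-R(\nu)}{\mu-\nu}=-M_{U_2}X(\mu)X(\nu)
$$
then has a limit as $\mu\to\nu$. So $R$ is holomorphic, and it is a weighted resolvent with weight $U_2^3$. If $p=1$, this weight has no zeros.
\end{proof}

\begin{theorem}\label{ball}
Let $\varphi$ be a Schur self-map of $\BB_n$ which is hyperbolic or, more generally, has an admissible Abel function. Let $D_\alpha:=\{\lambda\in\CC:\ |\lambda|\leq\alpha^{-1/2}\}$, and let $C_\varphi$ act on $H^2_n$.
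\begin{enumerate}
\item[(i)] Either $\sigma(C_\varphi)=D_\alpha$, or $\varphi$ maps an analytic subset of $\BB_n$ of positive dimension bijectively onto itself.
\item[(ii)] Either $\sigma_e(C_\varphi)=D_\alpha$, or there are analytic subsets $V,V'$ of $\BB_n$ such that $V\setminus V'$ is uncountable and is mapped by $\varphi$ bijectively onto itself.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{valiron}, $\varphi$ has an admissible Abel function in either case. In particular it has no fixed point. Both spectra are closed subsets of $D_\alpha$, by \eqref{radius}. If one of them is a proper subset, it omits a point $\lambda$ with $0<|\lambda|<r(C_\varphi)$. Now apply Proposition \ref{rotate} and Theorem \ref{main}, and let $V'$ be the zero set of the weight. In case (i), $V'$ is empty.
\end{proof}

The second alternative can occur when $n\geq2$ and $\varphi$ is not an automorphism. If $\psi$ is a hyperbolic automorphism of $\DD$ and $\varphi(z):=(\psi(z_1),0,\ldots,0)$, then $C_\varphi=C_\psi\oplus0$, and the spectrum is the union of an annulus and $\{0\}$. Here is a simple condition which excludes it.

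\begin{corollary}
Let $\varphi$ be a hyperbolic Schur self-map of $\BB_n$ such that $\overline{\varphi(\BB_n)}\cap\partial\BB_n$ is finite. Then $\sigma(C_\varphi)=\sigma_e(C_\varphi)=D_\alpha$.
\end{corollary}

\begin{proof}
Otherwise, take $V,V'$ as in Theorem \ref{ball}(ii). Some irreducible component $X$ of $V$ has positive dimension and is not contained in $V'$. The set $X\setminus V'$ is dense in $X$ and lies in $\varphi(\BB_n)$, so $\overline X\cap\partial\BB_n$ is finite. By the maximum principle, every polynomial vanishing on this finite set vanishes on $X$, which is impossible.
\end{proof}

\section{Spectra of composition operators on Hardy and Bergman spaces of the disc}

When $n=1$, every analytic self-map is a Schur map, and only automorphisms can satisfy the second alternative of Theorem \ref{ball}. This gives the result announced in the introduction.

\begin{theorem}\label{disc}
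Let $\varphi$ be an analytic self-map of $\DD$ which has no fixed point in $\DD$ and is not an automorphism. Let $\alpha$ be its angular derivative at the Denjoy--Wolff point, and let $C_\varphi$ act on $H^2(\DD)$.
\begin{enumerate}
\item[(i)] If $\varphi$ is hyperbolic, or parabolic of positive step, then
$$
\sigma(C_\varphi)=\sigma_e(C_\varphi)=\{\lambda\in\CC:\ |\lambda|\leq\alpha^{-1/2}\}.
$$
\item[(ii)] If $\varphi$ is parabolic of zero step, then $\{|\lambda|:\ \lambda\in\sigma(C_\varphi)\}=[0,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $V,V'$ are analytic subsets of $\DD$ such that $V\setminus V'$ is uncountable and is mapped by $\varphi$ bijectively onto itself. Then $V=\DD$ and $V'$ is discrete. Being open and injective off $V'$, the map $\varphi$ is univalent. Its range is simply connected and contains $\DD\setminus V'$, so it equals $\DD$. This is excluded by hypothesis.

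Part (ii) now follows from Corollary \ref{circles}, and the hyperbolic case of (i) from Theorem \ref{ball}. If $\varphi$ is parabolic of positive step, Pommerenke's theorem \cite{Pom} provides an analytic map $h$ from $\DD$ into the upper half-plane with $h\circ\varphi=h+1$ or $h\circ\varphi=h-1$. Since $|e^{i\theta h}|\leq1$ for $\theta\geq0$, this Abel function is admissible, and Theorem \ref{ball} applies again.
\end{proof}

For $\gamma>1$, let $A^2_{\gamma-2}$ be the weighted Bergman space on $\DD$ with reproducing kernel $\kk_a(z)=(1-\overline az)^{-\gamma}$.

\begin{theorem}
Theorem \ref{disc} holds for $C_\varphi$ acting on $A^2_{\gamma-2}$, with $\alpha^{-\gamma/2}$ in place of $\alpha^{-1/2}$.
\end{theorem}

\begin{proof}
We go through the properties of the space which were used. The multiplier algebra is $H^\infty(\DD)$ isometrically, as for $H^2(\DD)$. So \eqref{mult}, Lemma \ref{division}(ii), Theorem \ref{rescale} and the admissible Abel functions are unchanged. The eigenvectors of $M_z^*$ are the multiples of the kernels, and the operators $W_a$, defined by the same formula, have the properties listed in Section 1.

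The classical Littlewood estimate for Bergman spaces (\cite[Chapter 11]{Zhu}) gives $\|\kk_{\varphi(0)}\|\leq\|C_\varphi\|\leq2^\gamma\|\kk_{\varphi(0)}\|$. Hence \eqref{growth} holds with $4^\gamma$ in place of $4$. Applying this estimate to the iterates and comparing with Theorem \ref{littlewood} and \eqref{radius}, we get $r(C_\varphi)=\alpha^{-\gamma/2}$.

The operator $Lh:=(h-h(0))/z$ is bounded, so Lemma \ref{division}(i) holds with $D_1(w):=L(I-wL)^{-1}$ after decreasing $\varrho_0$. Finally, \eqref{beurling} was used only in Lemma \ref{equations}, which is not needed here because $d=n=1$. The remaining arguments use nothing else about the space.
\end{proof}

\end{document}
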